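\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\En}{\mathcal{E}}
\begin{document}
\title{A proof of diffusion without chaos in wind-tree models with squares of many sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a billiard with flat scatterers can have zero Kolmogorov-Sinai entropy and still be diffusive. To a periodic or random arrangement of separated squares, of any density, we add countably many small random squares, with arbitrarily small total area and perimeter per unit area. In the resulting fixed table the rescaled path converges to a nondegenerate Brownian motion, the mean square displacement is asymptotically linear, and the entropy vanishes. For these models this proves and strengthens a conclusion that Dettmann and Cohen reached numerically for squares of one size.
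\end{abstract}
\maketitle

\section{Introduction}

Whether diffusion requires microscopic chaos, in the sense of positive Kolmogorov-Sinai (KS) entropy, became an experimental question when Gaspard et al.~\cite{Gaspard} inferred such chaos from the record of a Brownian particle. Dettmann, Cohen and van Beijeren~\cite{DCvB,DC1} objected that a particle reflected by fixed squares produces a similar record. Dettmann and Cohen~\cite{DC2} then tested periodic and random arrangements of randomly oriented squares against a stricter definition of diffusion. The multiple time distributions that they computed, with up to seven observation times, were Gaussian within numerical error.

We use a stronger definition. Let $\Delta x(t)=x(t)-x(0)$ be the displacement of a particle with random initial conditions. We ask for the invariance principle
\begin{equation}\label{e:wip}
\xi_T(t):=T^{-1/2}\Delta x(Tt)\ \Longrightarrow\ B(t),\qquad T\to\infty .
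\end{equation}
Here $B$ is a Brownian motion with covariance $2Dt$, the tensor $D$ is positive definite, and the convergence is weak convergence on the space of continuous paths. Eq.~(\ref{e:wip}) implies the condition of Ref.~\cite{DC2} for any number of times and any regions with boundaries of zero area. We also ask that the same tensor govern the mean square displacement,
\begin{equation}\label{e:msd}
\lim_{t\to\infty}\frac{\E[\Delta x_i(t)\Delta x_j(t)]}{2t}=D_{ij}.
\end{equation}

For the chaotic periodic Lorentz gas with finite horizon, Eq.~(\ref{e:wip}) is classical~\cite{BS}. For flat scatterers we know of no fixed table for which it has been proved. The periodic model with parallel rectangles is superdiffusive, with exponent $2/3$~\cite{DHL}. Simulations of polygonal channels show both normal and anomalous behavior~\cite{SL}. In the Boltzmann-Grad limit, kinetic equations have been derived by Gallavotti~\cite{Gal} for the random model and by Lutsko and Marklof~\cite{LM} for generic periodic polyhedra in dimension at least three. The closest result is that of Lutsko and T\'oth~\cite{LT}. They obtain a Brownian limit for random parallel cubes of side $r$ in three dimensions, when $r\to0$ and $T\to\infty$ together with $T=o(r^{-2})$ mean free times. Their table therefore changes with $T$. Outside billiards, Gaussian and Brownian limits at zero entropy are known for specially constructed observables~\cite{BD} and smooth systems~\cite{DDKN,DFK,CS}.

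In this paper we prove Eqs.~(\ref{e:wip}) and (\ref{e:msd}), together with zero entropy, for fixed planar tables of non-overlapping squares. The tables differ from those of Ref.~\cite{DC2} in one essential respect: they also contain infinitely many small squares per unit area, which the particle hits at a finite and arbitrarily small mean rate. The main step is a Boltzmann-Grad estimate whose error is uniform in time.

\section{Models}

A point particle moves at unit speed in the plane and is reflected specularly by disjoint closed squares. The \emph{large squares} have a common side $\ell\le1/2$ and mutual distances at least $\delta$, where $0<\delta\le1/10$. We consider two cases.
\begin{description}
\item[Periodic] The large squares form a fixed $\Z^2$-periodic arrangement.
\item[Random] They are random, with a law that is invariant and ergodic under translations of the plane.
\end{description}
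Nothing else is assumed about their density or orientations, and there may be none at all. Any periodic packing of equal squares with a square cell, and any stationary ergodic one, takes this form after a choice of the unit of length and an arbitrarily slight shrinking of each square.

The \emph{small squares} come in generations $n=n_0,n_0+1,\ldots$. Put
\begin{equation}
w_n=e^{-n!},\qquad m_n=w_n^{3/5},\qquad \epsilon_n=(n!)^{-2}.
\end{equation}
The candidates of generation $n$ are squares of side $w_n$ with independent uniform orientations. Their centers form a Poisson process of density $\pi\epsilon_n/(4w_n)$, independent of everything else. In the periodic case they are chosen on the torus and repeated periodically. A candidate is kept if it is at distance at least $m_n$ from all other candidates of its generation and from all squares already present. Let $Q_n$ be the complement of the large squares and of the generations before $n$, and let $Q_\infty=\bigcap_nQ_n$.

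We call the unit lattice squares $\Box_z$, $z\in\Z^2$, \emph{cells}. Because of the separation rule, generation $n$ covers an area $O(w_n^{4/5})$ of each cell. For large $n_0$ the area fractions $\rho_n$ of $Q_n$ therefore decrease to a positive limit $\rho_\infty$. The generations from $n$ onward have perimeter $O(\epsilon_n)$ per unit area. This holds in the mean, and in the periodic case almost surely for large $n$. By Liouville's theorem, a trajectory in $Q_n$ meets one of them within time $t$ with probability $O(t\epsilon_n)$. Hence for almost every initial condition in $Q_\infty\times S^1$, the trajectory in $Q_n$ on a bounded time interval is the same for all large $n$. This defines a measure preserving billiard flow in $Q_\infty$, with finitely many reflections in finite time. All reflections are from flat sides, so the derivative of the flow grows at most linearly and the Lyapunov exponents vanish.

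The initial direction is uniform. In the periodic case the table is fixed, $x(0)$ is uniform in the free part of a cell, and the dynamical system is the flow on $(Q_\infty/\Z^2)\times S^1$. In the random case $x(0)=0$, and we average over tables conditioned to leave the origin free. By the ergodic theorem this is the same as fixing a typical table and choosing $x(0)$ uniformly in the free part of a disk whose radius tends to infinity. The dynamical system then consists of the velocity and the whole table as seen from the particle. In both cases $x(t)$ has stationary increments.

\section{Results}

\begin{theorem}
Let $n_0$ exceed a bound that depends only on $\ell$ and $\delta$. In the random case, and for almost every table in the periodic case, the billiard in $Q_\infty$ has the following properties.
\begin{enumerate}
\item[(a)] Eq.~(\ref{e:wip}) holds with a positive definite tensor $D$.
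\item[(b)] Eq.~(\ref{e:msd}) holds with the same $D$.
\item[(c)] The KS entropy of the flow is zero.
\end{enumerate}
\end{theorem}

We approach the billiard through Markov processes $Y_n$, in which the generations not yet present are replaced by noise. The process $Y_n$ is the billiard in $Q_n$ with \emph{kicks} at the times of a Poisson process of rate $\sigma_n=\sum_{j\ge n}\epsilon_j$. A kick turns the velocity through an angle $\phi\in(0,2\pi)$ with density $k(\phi)=\frac14\sin(\phi/2)$. Each $Y_n$ is diffusive. We show that $Y_n$ and $Y_{n+1}$ are close uniformly in $T$, with errors summable in $n$, so that the limits $n\to\infty$ and $T\to\infty$ can be exchanged.

Let $dv$ be the uniform probability on $S^1$, $\Pi$ the average over $v$, and $K$ the convolution with $k$. The generator of $Y_n$ on real $L^2(Q_n\times S^1)$ is
\[
L_n=X_n+\sigma_n(K-1).
\]
The billiard generator $X_n$ is skew-adjoint and acts as $v\cdot\nabla_x$ along free segments. The eigenvalues of $K$ are $1/(1-4j^2)$, $j\in\Z$. Hence
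\begin{equation}\label{e:energy}
\En_n(g):=-\langle g,L_ng\rangle\ge\sigma_n\|g-\Pi g\|^2,\qquad
\|X_ng\|\le\|L_ng\|+2\|g-\Pi g\|,
\end{equation}
and the same holds with $L_n^*$ in place of $L_n$.

When $n$ is fixed we write
\[
w=w_n,\quad m=m_n,\quad \mu=m_{n-1},\quad \epsilon=\epsilon_n,\quad \sigma=\sigma_{n+1}.
\]
We write $Q,X,L,\En$ for the objects of index $n$, and add a prime for index $n+1$. The squares of generation $n$ are \emph{new} and those already present are \emph{old}. The average over the new squares, given the old ones, is $\E_{\rm new}$. Old squares are at least $\mu$ apart and have sides at least $\mu^2$.

The letters $c,C$ denote positive constants, absolute unless a dependence is indicated. The letter $M$ denotes a factor $\mu^{-C}$. All three may change from line to line. Since $\mu=w^{3/(5n)}$, the factor $M$ is smaller than any given negative power of $w$ once $n_0$ is large. Also $1/\sigma\le\mu^{-1/4}$, so $e^{-\sigma/\mu}$ is smaller than any given power of $w$.

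\subsection{Comparison over finite times}

The first lemma is a quantitative version of Gallavotti's argument~\cite{Gal} in the presence of the old squares. As in Ref.~\cite{BBS}, two particles are used to control fluctuations.

\begin{lemma}\label{l:couple}
Fix the old squares, a cell and a time $t\ge1$. Start two particles with independent uniform directions at uniformly distributed points of $Q$ in the cell, the two points being either independent or equal. Let both particles move as $Y_n$, or let both move as $Y_{n+1}$ among the same new squares, with independent kicks in each case. A particle that starts inside a new square keeps its initial state. After averaging over the new squares, the two laws of the pair of paths on $[0,t]$ differ by at most $Mt^Cw^{1/5}$ in total variation. The same is true if both kick rates are reduced by $\sigma$.
\end{lemma}

\begin{proof}
Put $r=w^{1/4}$. In the periodic case distances are measured on the torus. The \emph{nodes} of a path of $Y_n$ are its kick points and its two ends, and a \emph{flight} is the part between consecutive nodes. Call a pair of paths good if each kick point $y$ satisfies two conditions:
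\begin{enumerate}
\item[(i)] $y$ is at least $3r$ from the old squares and from all other nodes;
\item[(ii)] neither path comes within $2w$ of $y$, apart from its own path within time $r$ of that kick.
\end{enumerate}
We first show that the pair is good with probability at least $1-Mt^Cr$. The total number $N$ of kicks is Poisson with mean at most $2t$, so a sum over pairs of nodes costs a factor $Ct^2$.

The initial density is at most $M$ times the invariant Liouville measure. Hence the probability of a kick within $3r$ of an old square is at most $Mt^3r$. The probability of passing within $r$ of an old corner has the same bound, since such a path spends a time at least $r$ within $2r$ of the corner.

Now consider a flight starting at $y'$. Let $y$ be $y'$ itself, an earlier node of the same path, or a node of the other path. Condition on $y'$, on the preceding part of the path, and on the other path. The direction of the flight and the waiting time for the next kick then have bounded densities. The flight has at most $t/\mu+2$ straight segments, and each spends a time at most $Ctr$ within $3r$ of $y$. So it ends with a kick within $3r$ of $y$ with probability at most $Mt^2r$.

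For (ii), we bound the measure of the directions in which the billiard trajectory from $y'$ comes within $2w$ of $y$ at a time $s\in[r,t]$, having stayed at least $r$ from all old corners. Divide the directions into arcs of length at most $r/(10t)$, and $[r,t]$ into intervals of length at most $r/10$. This gives $O(t^2/r^2)$ patches. Suppose that a patch contains such a direction and time. By unfolding, the trajectories of its arc stay within $r/10$ of that trajectory up to time $s$. The patch is then mapped into a disk of radius $r/5$ whose center is at least $r$ from every corner, and no corner has been hit. This disk meets at most one side of an old square. On the patch, the position is therefore obtained from $y'+sv$ by a fixed isometry and at most one fold. To be within $2w$ of $y$, the point $y'+sv$ must lie in one of two disks of radius $2w$. This confines $v$ to a set of measure $Cw/r$. The total measure is at most $Ct^2w/r^3=Ct^2r$. The first $r$ time units of the flight are covered by (i) if $y\ne y'$, and are exempt if $y=y'$.

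It remains to consider nodes later than the flight on the same path. The law of the reversed path is bounded by $M$ times the path measure of $Y_n$ started from Liouville measure on a disk of radius $t+2$. The same estimates apply to it, which proves the claim.

We now compare the two laws. Regard the kicks of $Y_n$ as two independent families, of rates $\epsilon$ and $\sigma$, and identify the second family with the kicks of $Y_{n+1}$. The candidates that a ray would hit in a time $ds$, with angle of incidence in $d\alpha$, have intensity
\[
\frac{\pi\epsilon}{4w}\,\frac{4w\,d\alpha}{2\pi}\cos\alpha\,ds=\epsilon k(\phi)\,d\phi\,ds,\qquad \phi=\pi-2\alpha .
\]
Given a good pair, place at each kick of the first family any candidate producing that deflection. By (i) these squares respect the separation rule, and by (ii) the paths meet them nowhere else. The pair is thus realized by $Y_{n+1}$ if no other candidate meets the paths or comes within $m$ of a placed square. The mean number of such candidates is at most
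\[
2\epsilon t+C(N+1)m^2/w=2\epsilon t+C(N+1)w^{1/5}.
\]
Integrate over the placed squares using the Mecke formula for a Poisson process. No configuration is counted twice, because realized paths determine the squares that they hit. For $Y_n$, the weight for having no further kick of the first family is $e^{-2\epsilon t}$. So the law for $Y_{n+1}$ is at least $e^{-C(N+1)w^{1/5}}$ times the law for $Y_n$ restricted to good pairs. Both are probability laws and $\E N\le2t$, which gives the lemma. The argument is unchanged without the second family.
\end{proof}

\subsection{Local estimates}

Let $\Box_z^*$ and $\Box_z^{**}$ be the blocks of $3\times3$ and $11\times11$ cells centered on $\Box_z$. A subscript on a norm restricts $x$ to the indicated set. For $g$ in the domain of $X$, let $\bar g_z$ be its mean over $(Q\cap\Box_z)\times S^1$, and put
\[
e_z(g)=\|g-\Pi g\|_{\Box_z^{**}}+\|Xg\|_{\Box_z^{**}} .
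\]
For $f$ in the domain of $X'$, define $\bar f_z$ and $e_z'(f)$ in the same way using $Q'$. Call $z$ \emph{crowded} if some disk of radius $w^{1/4}$ centered in $\Box_z^{**}$ contains more than $w^{-1/2}$ centers of candidates. The mean number in a disk of twice this radius is $\pi^2\epsilon w^{-1/2}$. By the Poisson tail bound and a covering by such disks, $z$ is crowded with probability at most $\exp(-w^{-1/4})$.

We need a kinetic Poincar\'e inequality (compare Ref.~\cite{AAMN}) whose constant is not spoiled by the new squares.

\begin{lemma}\label{l:poinc}
Each cell has area at least $c\mu^2$ in $Q'$, and
\[
\|g-\bar g_z\|_{\Box_z^*}\le Me_z(g),\qquad
\|f-\bar f_z\|_{\Box_z^*}\le w^{-C}e'_z(f).
\]
If $z$ is not crowded, $w^{-C}$ can be replaced by $M$.
\end{lemma}

\begin{proof}
Write $u=\Pi g$. Suppose that $x$ sees $y=x+sv$, that is, the segment between them is free. Then
\[
|u(x)-u(y)|\le|u(x)-g(x,v)|+\int_0^s|Xg(x+s'v,v)|\,ds'+|g(y,v)-u(y)|.
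\]
Squaring and integrating in polar coordinates gives
\begin{equation}\label{e:vis}
\iint|u(x)-u(y)|^2\,dx\,dy\le Ce_z(g)^2,
\end{equation}
where the integral is over mutually visible points of $\Box_z^{**}$ with $|x-y|\le1$.

The $\mu/3$-neighborhoods of the old squares are convex, have disjoint closures, and have diameter less than one. Take a $\mu/100$-net in their complement, and put a disk of radius $\mu/20$ around each net point. These disks have the following properties.
\begin{itemize}
\item Every $x\in Q$ sees the whole of a disk within distance $\mu/2$. If $x$ is close to a square, such a disk is found by moving directly away from the nearest point of that square.
\item Disks with centers within $\mu/10$ see each other completely.
\item Any two disks within distance one of $\Box_z^*$ are joined in $\Box_z^{**}$ by a chain of at most $C\mu^{-2}$ such neighbors. To find it, follow the segment between their centers and go around each neighborhood that it meets.
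\item Every cell contains a disk, because the middle unit segment of its diagonal cannot be covered by the neighborhoods.
\end{itemize}
The last property gives the area bound, since the new squares cover only $O(w^{4/5})$ of a cell.

By Eq.~(\ref{e:vis}), the means of $u$ on neighboring disks differ by at most $Me_z(g)$. The difference between $u(x)$ and its mean on the disk seen from $x$ has the same bound in $L^2$. Summing along chains, $g$ is within $Me_z(g)$ of a constant in $L^2$ on the $1/2$-neighborhood of $\Box_z^*$. The area bound allows us to replace the constant by $\bar g_z$. All squares bounding $Q'$ are at least $m$ apart, so the same proof with $m$ in place of $\mu$ gives the second inequality.

Suppose now that $z$ is not crowded, and return to the disks of radius $\mu/20$. Call a point \emph{exposed} if it is at least $m/8$ from all new squares. The number of new squares within distance $s$ of an exposed point is at most $Cs^2/m^2$ for $s\le w^{1/4}$, and at most $Cs^2/w$ for $w^{1/4}\le s\le\mu$. A new square at distance $s$ subtends an angle at most $Cw/s$. Those within distance $\mu$ therefore subtend a total angle at most $C(w^{1/20}+\mu)$. The points that are not exposed fill a fraction at most $Cw^{1/5}$ of each disk.

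It follows that an exposed point which saw a whole disk in $Q$ still sees, in $Q'$, exposed points filling $9/10$ of that disk. In particular, two exposed points of one disk see a common set of exposed points filling $8/10$ of it. Eq.~(\ref{e:vis}) for $f$ then bounds the variance of $\Pi f$ on the exposed part of each disk by $Me_z'(f)^2$. The chain argument now shows that $f$ is within $Me_z'(f)$ of a constant, in $L^2$ over the exposed points of the $1/2$-neighborhood of $\Box_z^*$.

Finally, let $x\in Q'$ be within $m/8$ of a new square. For every $v$, one of the segments from $x$ to $x\pm mv/2$ misses that square, by convexity. This segment misses all other squares and ends at an exposed point. Integrating $X'f$ along it, and then integrating the square over $(x,v)$, extends the bound to the remaining points of $\Box_z^*$.
\end{proof}

The motion between two kicks of the common rate $\sigma$ is described by
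\[
G=\sigma\,[\sigma-X-\epsilon(K-1)]^{-1},\qquad G'=\sigma\,[\sigma-X']^{-1}.
\]
Extend $G'$ to $Q$ as the identity on $Q\setminus Q'$, and put $H=G'-G$. Let $1_z$ denote multiplication by the indicator of $\Box_z$, let $H_{zy}=1_zH1_y$, and let $J$ reverse the velocity. Liouville's theorem, time reversal and the unit speed give
\begin{equation}\label{e:H}
H1=H^*1=0,\qquad H^*=JHJ,\qquad \|H_{zy}\|\le2e^{-\sigma(|z-y|-2)} .
\end{equation}
Let $\zeta_z\le2$ be the smallest number such that
\[
\|KH^*1_zK\varphi\|\le\zeta_z\,\mathcal N_z(\varphi),\qquad
\mathcal N_z(\varphi)=\|\varphi\|_{\Box_z^*}+\|X\varphi\|_{\Box_z^*},
\]
whenever $\varphi$ is a constant plus a function in the domain of $X$.

\begin{lemma}\label{l:zeta}
$\E_{\rm new}\,\zeta_z^2\le Mw^{1/80}$.
\end{lemma}

\begin{proof}
First let $\psi$ be supported in $\Box_z$, bounded by one, and independent of the new squares. The quantity $\int|KH^*\psi(x,v)|^2dv$ is an integral of $H^*\psi(x,v_1)H^*\psi(x,v_2)$ against a bounded kernel. Expand this product into four terms. Each concerns two particles started at the same point and run for independent exponential times of rate $\sigma$. Times longer than $1/\mu$, and points farther than $1/\mu$ from $\Box_z$, contribute less than $w$. In each remaining cell, Lemma~\ref{l:couple} with the reduced kick rates replaces $G'$ by $G$ in all four terms, which then cancel. Thus
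\begin{equation}\label{e:bounded}
\E_{\rm new}\|KH^*\psi\|^2\le Mw^{1/5}.
\end{equation}

We reduce the general case to this one by velocity averaging~\cite{GLPS}. Let $u=1_z\varphi$, extended by zero to the whole plane. On a line parallel to $v$, the function $u(\cdot,v)$ consists of at most $C/\mu$ pieces. Each piece is the restriction of an $H^1$ function on a free interval of length at least $\mu$ in $\Box_z^*$. So the total variation of $u$ on the line is at most $M(\int\varphi^2+(X\varphi)^2)^{1/2}$, the integral being over the free part of the line in $\Box_z^*$. The Fourier transform along the line, at frequency $\omega$, is at most $C/(1+|\omega|)$ times this variation. Integrating over lines and directions, we obtain
\[
\iint|v\cdot q|^{1/2}|\hat u(q,v)|^2\,dq\,dv\le M\mathcal N_z(\varphi)^2 .
\]
Since $\int|v\cdot q|^{-1/2}dv=C|q|^{-1/2}$, the Cauchy-Schwarz inequality shows that $Ku$ has $1/4$ of a derivative in $x$, with $L^2$ norm at most $M\mathcal N_z(\varphi)$. It has a full derivative in $v$, because $k$ is Lipschitz.

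Divide $\Box_z\times S^1$ into $s^{-3}$ equal boxes, where $1/s$ is an integer, and let $\psi_i$ be their indicators restricted to $Q$. Averaging $Ku$ over the boxes gives
\[
\Big\|1_zK\varphi-\sum_i\alpha_i\psi_i\Big\|\le Ms^{1/4}\mathcal N_z(\varphi),\qquad
\sum_i\alpha_i^2\le s^{-3}\mathcal N_z(\varphi)^2 .
\]
Hence $\zeta_z^2\le Ms^{1/2}+Cs^{-3}\sum_i\|KH^*\psi_i\|^2$. By Eq.~(\ref{e:bounded}) its mean is at most $M(s^{1/2}+s^{-6}w^{1/5})$. Take $1/s=\lceil w^{-1/40}\rceil$.
\end{proof}

\subsection{Comparison uniformly in time}

From now on, inner products and norms over the whole plane include the average over tables in the random case. In the periodic case they refer to the fixed table, and statements involving $n$ and $n+1$ hold almost surely for all large $n$.

For $f$ on $Q'\times S^1$, let $\tilde f$ be its extension to $Q\times S^1$ that equals $\bar f_z$ on the new squares in $\Box_z$. The area bounds give
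\begin{equation}\label{e:dust}
\|\tilde f\|_{\Box_z\cap(Q\setminus Q')}\le Mw^{2/5}\|f\|_{\Box_z\cap Q'} .
\end{equation}
The next lemma bounds the difference of the two generators in terms of dissipation. The norms of $f$ and $g$ themselves do not appear, which is why the error will not grow with time. Put $c_0=1/400$.

\begin{lemma}\label{l:key}
Let $g$ be in the domain of $L^*$ and $f$ in that of $L'$. In the random case assume that $g$ depends only on the old squares. Suppose that, for some $\eta\le1$,
\[
\En(g)\le\alpha^2,\quad\|L^*g\|\le\eta\alpha,\qquad
\En'(f)\le\beta^2,\quad\|L'f\|\le\eta\beta .
\]
Then
\begin{equation}\label{e:key}
\big|\langle g,L'f\rangle_{Q'}-\langle L^*g,\tilde f\rangle_Q\big|\le M(w^{c_0}+\eta)\,\alpha\beta .
\end{equation}
\end{lemma}

\begin{proof}
Extend $L'f$ by zero, and set
\[
\Gamma=Kg-\sigma^{-1}L^*g,\qquad F=K\tilde f-\sigma^{-1}L'f .
\]
Then $g=G^*\Gamma$ and $\tilde f=G'F$. Since $K$ is symmetric, the difference in Eq.~(\ref{e:key}) equals $\sigma\langle\Gamma,HF\rangle$. On $\Box_z$ put $\Gamma_1=\Gamma-\bar g_z$ and $F_1=F-\bar f_z$. Then
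\begin{align}
\langle\Gamma,HF\rangle=\sum_{z,y}\Big\{&\langle\Gamma_1,H_{zy}F_1\rangle
+(\bar g_z-\bar g_y)\langle1,H_{zy}F_1\rangle
+(\bar f_y-\bar f_z)\langle\Gamma_1,H_{zy}1\rangle\nonumber\\
&-\tfrac12(\bar g_z-\bar g_y)(\bar f_z-\bar f_y)\langle1,H_{zy}1\rangle\Big\}.\label{e:split}
\end{align}
The second and third terms use $H^*1=0$ and $H1=0$. The last also uses time reversal, which makes $\langle1,H_{zy}1\rangle$ symmetric in $z$ and $y$. Every term now involves only differences of $g$ and of $f$, apart from $L^*g$ and $L'f$.

By Eq.~(\ref{e:energy}), $\sum_ze_z(g)^2\le M\alpha^2$ and $\sum_ze_z'(f)^2\le M\beta^2$. Here and below such sums are averaged in the random case. Lemma~\ref{l:poinc} bounds the difference of the means on adjacent cells. We bound other differences by summing along shortest lattice paths. Using the constant $w^{-C}$ in that lemma and the decay in Eq.~(\ref{e:H}), the terms with $|z-y|>1/\mu$ contribute at most $w\alpha\beta$.

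For the other terms, let $A_z$, $B_z$, $A_z'$, $B_z'$ be the sums over $|y-z|\le2/\mu$ of $e_y(g)$, $e_y'(f)$, $\|L^*g\|_{\Box_y}$, $\|L'f\|_{\Box_y}$, respectively. Their $\ell^2$ norms are at most $M\alpha$, $M\beta$, $M\eta\alpha$, $M\eta\beta$. Let $p_z=w^{-C}$ if one of these $y$ is crowded, and $p_z=1$ otherwise.

Since $K1=1$, each contribution to Eq.~(\ref{e:split}) that contains neither $L^*g$ nor $L'f$ has the form $\langle K\varphi,H_{zy}K\psi\rangle$. Here $\mathcal N_z(\varphi)\le MA_z$ and $\|\psi\|_{\Box_y}\le Mp_zB_z$, by Lemma~\ref{l:poinc}. We bound it using $\zeta_z$, and bound the rest using $\|H\|\le2$. The sum over $|y-z|\le1/\mu$ is at most
\[
M\big(\zeta_zp_zA_zB_z+A_zB_z'+p_zA_z'B_z+A_z'B_z'\big).
\]

Lemma~\ref{l:zeta} and the probability of crowding give $\E_{\rm new}\zeta_z^2p_z^2\le Mw^{1/80}$ and $\E_{\rm new}p_z^2\le2$. In the random case $A_z$ and $A_z'$ depend only on the old squares. Therefore
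\[
\E\sum_z(\zeta_zp_zA_z)^2\le Mw^{1/80}\alpha^2,\qquad
\E\sum_z(p_zA_z')^2\le M\eta^2\alpha^2,
\]
and the Cauchy-Schwarz inequality finishes the proof. In the periodic case $\zeta_z$ and $p_z$ do not depend on $z$. By the Borel-Cantelli lemma, $\zeta_z\le w^{c_0}$ and $p_z=1$ for all large $n$. The bound then holds for all $f$ and $g$ at once.
\end{proof}

Let $W(x)$ be nonrandom and constant on each cell, with $0<\kappa\le W\le\theta\le1/4$. Define the contractions
\[
R=\kappa(W-L)^{-1},\qquad R'=\kappa(W-L')^{-1},
\]
where $R'$ is extended by zero on $Q\setminus Q'$.

\begin{lemma}\label{l:res}
If $a$ depends only on the old squares and $b$ vanishes on $Q\setminus Q'$, then
\[
|\langle a,(R'-R)b\rangle|\le M(w^{c_0}+\sqrt\theta\,)\,\|a\|\,\|b\| .
\]
\end{lemma}

\begin{proof}
Put $g=R^*a$ and $f=R'b$. Then $\|\sqrt Wg\|^2+\En(g)=\kappa\langle a,g\rangle\le\kappa\|a\|^2$. Hence $\|L^*g\|=\|Wg-\kappa a\|\le2\sqrt{\theta\kappa}\,\|a\|$. The same bounds hold for $f$ and $b$. Lemma~\ref{l:key} applies with $\alpha=\sqrt\kappa\|a\|$, $\beta=\sqrt\kappa\|b\|$ and $\eta=2\sqrt\theta$. The difference in Eq.~(\ref{e:key}) is
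\[
\kappa\langle a,(R'-R)b\rangle-\langle Wg-\kappa a,\tilde f\rangle_{Q\setminus Q'} .
\]
The last term is at most $2\sqrt\kappa\|a\|\,\|\sqrt W\tilde f\|_{Q\setminus Q'}$. By Eq.~(\ref{e:dust}) this is at most $Mw^{2/5}\kappa\|a\|\|b\|$. Divide by $\kappa$.
\end{proof}

\subsection{The diffusion tensor}

\begin{lemma}\label{l:markov}
Each $Y_n$ satisfies Eq.~(\ref{e:wip}) with a positive definite tensor $D_n$, and has $\E|\Delta x(t)|^4\le C_nt^2$. The tensors $D_n$ converge to a positive definite tensor $D$.
\end{lemma}

\begin{proof}
We use the invariance principle of Refs.~\cite{KV,DFGW}. It states that if $(\omega_i)$ is a stationary, ergodic, reversible Markov chain, and $U(\omega,\omega')=-U(\omega',\omega)$ is square integrable, then $N^{-1/2}\sum_{i\le Nt}U(\omega_{i-1},\omega_i)$ converges to a Brownian motion. The covariance is nonrandom and may be degenerate.

Consider a kick made in two stages. First choose a direction $u$ uniformly within $\pi/8$ of the reversed incoming velocity. Then choose the outgoing velocity uniformly within $\pi/8$ of $u$. The deflection has a bounded symmetric density supported in $|\phi-\pi|\le\pi/4$, where $k$ is bounded below. We may therefore suppose that each kick of $Y_n$ is of this special kind with a fixed positive probability, and otherwise has another symmetric density. The pairs $(x,u)$ at the special kicks form a Markov chain. By time reversal it is reversible with respect to $dx\,du$.

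Let $\omega_i$ consist of $u$ and the table seen from $x$. We adjoin to the table an independent Poisson set of markers, with no dynamical effect, so that the displacement is a function of two successive states. In the periodic case the table is taken with a uniform shift. The environment is ergodic under translations, because Poisson processes are mixing.

The chain is also ergodic. A bounded invariant function of it gives an invariant random variable of the continuous time Markov process. This variable is a function of the current environment and velocity, conserved by both kicks and flights. Since $k>0$, the function does not depend on the velocity. It is then constant on the connected set $Q_n$, and so constant by translation ergodicity.

The steps of the chain are bounded by independent exponential waiting times. The quoted theorem and the law of large numbers for these times give Eq.~(\ref{e:wip}) with some $D_n\ge0$. For the fourth moment we use the decomposition of Ref.~\cite{LZ}. Let $U_i$ be the $i$th step and $d(\omega)$ the mean step from $\omega$. Then $U_i-d(\omega_{i-1})$ are martingale differences, and $U_i+d(\omega_i)$ are reversed martingale differences. Their sum is $2U_i$ plus a telescoping term. Burkholder's inequality gives $\E\max_{j\le N}|\sum_{i\le j}U_i|^4\le C_nN^2$. For $t\ge1$, more than $2t$ kicks occur by time $t$ only with exponentially small probability. As $|\Delta x(t)|\le t$, the stated bound follows.

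For continuous $a$ of compact support write $a_T(x)=a(x/\sqrt T)$. With $W=\kappa=1/T$, the invariance principle gives
\begin{equation}\label{e:hom}
T^{-1}\langle a_T,Rb_T\rangle\to\rho_n\int a\,(1-\nabla\cdot D_n\nabla)^{-1}b\,dx .
\end{equation}

Suppose that $D_ne=0$ for a unit vector $e$. In this paragraph constants may depend on $n$. Take $a(x)=\chi(x)\cos(Ne\cdot x)$, with $\chi$ smooth and compactly supported, and put $g=Ra_T$. Since $\|g\|^2\le\langle a_T,g\rangle$, Eq.~(\ref{e:hom}) gives
\[
\limsup_{T\to\infty}T^{-1}\|g-a_T\|^2\le\rho_n\int\nabla a\cdot D_n\nabla a\,dx\le C\|\nabla\chi\|_2^2 .
\]
By the area bound, $\sum_z|\bar g_z-a_T(z)|^2\le CT\|\nabla\chi\|_2^2+o(T)$. On the other hand, Lemma~\ref{l:poinc} and Eq.~(\ref{e:energy}) give
\[
\sum_{|z-y|=1}|\bar g_z-\bar g_y|^2\le C\big(\En(g)+\|Lg\|^2\big)\le C\|\chi\|_2^2 .
\]
Compare $\bar g$ with its translate by the lattice vector nearest to $\pi\sqrt Te/N$, and let $T\to\infty$. We find
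\[
\|a(\cdot+\pi e/N)-a\|_2\le C\big(\|\nabla\chi\|_2+\|\chi\|_2/N\big).
\]
As $N\to\infty$ the left side tends to $\sqrt2\|\chi\|_2$. Thus $\|\chi\|_2\le C\|\nabla\chi\|_2$ for all $\chi$, which is false by scaling. Hence $D_n$ is positive definite.

Finally, apply Lemma~\ref{l:res} to Eq.~(\ref{e:hom}) for $n$ and $n+1$. The part of $b_T$ on the new squares has relative norm at most $Mw^{2/5}$ as $T\to\infty$. The two limiting operators are Fourier multipliers, so
\[
\sup_q\left|\frac{\rho_{n+1}}{1+q\cdot D_{n+1}q}-\frac{\rho_n}{1+q\cdot D_nq}\right|\le Mw^{c_0}.
\]
In each direction choose $q$ with $q\cdot D_nq=1$. Since $\rho_n-\rho_{n+1}=O(w^{4/5})$, this gives
\begin{equation}\label{e:D}
(1-Mw^{c_0})D_n\le D_{n+1}\le(1+Mw^{c_0})D_n .
\end{equation}
These relative errors are summable in $n$.
\end{proof}

\subsection{The invariance principle}

Fix continuous functions $a_0,\ldots,a_p$ of compact support. Let $0=\tau_0<\tau_1<\cdots<\tau_p$ have independent exponential increments with rates $\kappa_1,\ldots,\kappa_p$, independent of the motion. Let $V$ be either zero, or equal to $T^{-1/4}$ on the cells that miss the disk $|x|\le2r\sqrt T$ and zero on the others. Here $r>0$ is fixed. For $Y_n$ define
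\[
\Phi_n(T)=\frac1T\,\E\int_{Q_n\times S^1}dx(0)\,dv(0)\;
e^{-\int_0^{T\tau_p}V(x(t))dt}\prod_{l=0}^pa_l\big(x(T\tau_l)/\sqrt T\big).
\]
Define $\Phi_\infty(T)$ in the same way for the billiard. For fixed $T$ we have $\Phi_n(T)\to\Phi_\infty(T)$, by the construction of the flow. We take the $\kappa_l$ and $r$ rational and the $a_l$ from a suitable countable family, so that one null set of periodic tables serves for all choices. We claim that, for some $c_1>0$ and all large $n$,
\begin{equation}\label{e:unif}
\sup_{T\in\mathbb N}|\Phi_{n+1}(T)-\Phi_n(T)|\le w_n^{c_1}.
\end{equation}
In this subsection constants may depend on the chosen data. Fix an absolute $\gamma\in(0,1/24]$ so small that, for $t=w^{-2\gamma}$, the bound of Lemma~\ref{l:couple} is at most $w^{1/6}t^{-4}$.

Suppose that $T\ge w^{-\gamma}$. By the Feynman-Kac formula,
\[
\Phi_n(T)=T^{-1}\langle a_{0,T},R_1a_{1,T}R_2\cdots R_pa_{p,T}\rangle,
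\]
where $R_l$ has $\kappa=\kappa_l/T$ and $W=\kappa+V$. Replace $R_l$ by $R_l'$ one at a time, starting from the right. At each step the function on the left depends only on the old squares, and the function on the right vanishes on the new ones. The only exception is $a_{p,T}$, whose part on the new squares has norm at most $Cw^{2/5}\sqrt T$. All the functions have norm $O(\sqrt T)$. Lemma~\ref{l:res} bounds the total change by $CM(w^{c_0}+w^{\gamma/8})$.

Suppose that $T<w^{-\gamma}$. The event $T\tau_p>w^{-2\gamma}$ has probability less than $w$. In the random case, apply Lemma~\ref{l:couple} in each of the $O(T)$ starting cells. The change is at most $Cw^{1/6}$. In the periodic case, summing over lattice translates writes $\Phi_n(T)$ as the integral of a bounded path functional over one starting cell. We give this functional the value zero on paths that stay at rest. Expanding the square and applying Lemma~\ref{l:couple} with independent starting points, we get
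\[
\E_{\rm new}|\Phi_{n+1}(T)-\Phi_n(T)|^2\le Cw^{1/6}.
\]
The probability that the difference exceeds $w^{1/24}$ for some integer $T<w^{-\gamma}$ is then at most $Cw^{1/12-\gamma}$. This is summable in $n$, which proves Eq.~(\ref{e:unif}).

Thus $\Phi_n\to\Phi_\infty$ uniformly in $T\in\mathbb N$. To obtain tightness, take $p=1$, $\kappa_1=1/h$ and the nonzero $V$. Let $a_0\ge0$ have integral one and support in $|x|\le r$. Let $0\le a_1\le1$ equal one on $|x|\le2r$. By Lemma~\ref{l:markov} and the fourth moment maximal inequality for Brownian motion,
\[
\liminf_{T\to\infty}\Phi_n(T)\ge\rho_n(1-C_*h^2/r^4),
\]
with $C_*$ independent of $n,h,r$, because the $D_n$ are bounded. The same bound therefore holds for $n=\infty$.

With probability $1/e$ we have $\tau_1>h$. If in addition $\sup_{s\le h}|\xi_T(s)|>4r$, the particle spends a time at least $r\sqrt T-2$ where $V=T^{-1/4}$. Its weight then tends to zero. It follows that, for the billiard,
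\[
\limsup_{T\to\infty}\;\mathbb P\Big(\sup_{s\le h}|\xi_T(s)|>4r\Big)\le eC_*h^2/r^4 .
\]
The right side is $o(h)$ and the increments are stationary. Hence the $\xi_T$ are tight~\cite{Bil}.

Let $\xi$ be a subsequential limit, and now take $V=0$. Uniform convergence and Lemma~\ref{l:markov} give
\[
\int dy\;\E\prod_{l=0}^pa_l\big(y+\xi(\tau_l)\big)=\int dy\;\E\prod_{l=0}^pa_l\big(y+B(\tau_l)\big).
\]
Up to the factor $\prod_l\kappa_l$, both sides are Laplace transforms of bounded continuous functions of the time increments. So the equality also holds at deterministic times. As the $a_l$ vary, it determines the finite dimensional distributions of $\xi$, and $\xi$ has the law of $B$. The restriction to integer $T$ is removed by the unit speed. This proves (a).

\subsection{The mean square displacement}

Let $\tau$ be an independent exponential time of mean one. For $Y_n$, and for the billiard when $n=\infty$, define the matrix
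\[
S_n(T)=\tfrac12\rho_n\,\E[\xi_T(\tau)\otimes\xi_T(\tau)] .
\]
Lemma~\ref{l:markov} gives $S_n(T)\to\rho_nD_n$ as $T\to\infty$ for finite $n$. Dominated convergence gives $S_n(T)\to S_\infty(T)$ for fixed $T$. Write $s_n(T)$ for the trace. We claim that, for some $c_2>0$, all large $n$ and all $T\in\mathbb N$,
\begin{equation}\label{e:S}
|s_{n+1}(T)-s_n(T)|\le w_n^{c_2}\big(1+s_n(T)+s_{n+1}(T)\big).
\end{equation}
For $T<w^{-\gamma}$ the proof of Eq.~(\ref{e:unif}) applies. The functional is now bounded by $t^2$ up to time $t=w^{-2\gamma}$, and our choice of $\gamma$ allows for this. Later times contribute an exponentially small amount.

For $T\ge w^{-\gamma}$, take $W=\kappa=1/T$ and $a(x)=\chi(x/\Lambda)$. Here $\chi$ is smooth, radial and compactly supported, with $\int\nabla\chi\otimes\nabla\chi\,dx$ equal to the identity. Put
\[
g=R^*a,\quad f=R'a,\qquad I=\langle a,a-g\rangle_Q,\quad I'=\langle a,a-f\rangle_{Q'} .
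\]
By invariance of Liouville measure,
\[
I=\tfrac12\,\E\int dx(0)\,dv(0)\,\big[a(x(T\tau))-a(x(0))\big]^2 .
\]
Hence $I\to Ts_n(T)$ as $\Lambda\to\infty$, and likewise $I'\to Ts_{n+1}(T)$.

We have $L^*g=\kappa(g-a)$ and $\En(g)+\kappa\|a-g\|^2=\kappa I$, with the corresponding identities for $f$. So Lemma~\ref{l:key} applies with $\alpha^2=\kappa I$, $\beta^2=\kappa I'$ and $\eta=\sqrt\kappa$. The difference in Eq.~(\ref{e:key}) is
\[
\kappa\big[\,I-I'+\langle a-g,\tilde f-a\rangle_{Q\setminus Q'}\big].
\]
The squared oscillations of $a$ on the cells have a sum bounded independently of $\Lambda$. Eq.~(\ref{e:dust}), applied to $f-a$, therefore bounds the last inner product by $Mw^{2/5}\sqrt I(\sqrt{I'}+1)$. Thus
\[
|I-I'|\le M(w^{c_0}+T^{-1/2})(1+I+I').
\]
Letting $\Lambda\to\infty$ and dividing by $T$ proves Eq.~(\ref{e:S}).

It follows that $(1+s_\infty(T))/(1+s_n(T))\to1$ as $n\to\infty$, uniformly in $T$. For the billiard we conclude that $\E|\xi_T(\tau)|^2\to\E|B(\tau)|^2$. Together with (a), this makes $|\xi_T(\tau)|^2$ uniformly integrable. The same then holds for $|\xi_T(s)|^2$ with $s$ uniform in $[0,1]$, and by stationarity for $|\xi_T(1)-\xi_T(s)|^2$. Since
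\[
|\xi_T(1)|^2\le2|\xi_T(s)|^2+2|\xi_T(1)-\xi_T(s)|^2,
\]
the variables $|\xi_T(1)|^2$ are uniformly integrable. Statement (b) now follows from (a), noninteger times being covered by the unit speed.

\subsection{The entropy}

We show that a long trajectory can be described accurately with an arbitrarily small amount of information per unit time. Consider the random case, where the description must include the part of the table that the particle discovers.

The mean number of cells visited by time $N$ is $o(N)$. Indeed, for any $r>0$ and large $N$, this number is at most $N$ times the area of the $r$-neighborhood of $\xi_N([0,1])$. A planar Brownian path has zero area, so (a) makes the number $o(N)$ in probability. It is also at most $C(N+1)$.

Metrize the state space by convergence of the velocity and local convergence of the squares of each size. There is an increasing sequence of finite partitions, with boundaries of measure zero, which generates the Borel sets. It suffices to show that the time-one map has zero entropy with respect to each such partition $\mathcal A$.

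Fix a large $n$, put $w=w_n$ and $m=m_n$, and divide $[0,N]$ into blocks of length $\Theta=(n!)^2$. Record the following data to accuracy $w^{10}$:
\begin{enumerate}
\item[(1)] the position and velocity at the start of each block;
\item[(2)] the centers and orientations of the squares bounding $Q_{n+1}$, with their sizes, in every cell within distance $2\Theta$ of a recorded position.
\end{enumerate}
Coding positions by their increments, the first record has entropy at most $C(1+N/\Theta)\log(1/w)$. Given the first, the second costs a bounded amount, depending on $n$, per visited cell. Its conditional entropy is therefore $o(N)$.

Call a block regular if during it the particle meets no square of generation greater than $n$, stays $w^3$ away from the corners of $Q_{n+1}$, and is $w^3$ away from the boundary of $Q_{n+1}$ at all integer times. There are $O(m^{-2})$ such corners per cell, and the boundary length per cell is also $O(m^{-2})$. By invariance, a block fails to be regular with probability
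\[
O\big(\Theta\epsilon_{n+1}+\Theta w^3/m^2\big),
\]
which tends to zero as $n\to\infty$.

A regular block contains at most $\Theta/m+1\le1/w$ reflections. Deform its initial state and the squares continuously to their recorded values. As long as the sequence of sides hit is unchanged, unfolding shows that the position at any time moves by $O(\Theta w^9)$, and the direction of each segment by $O(w^9)$. These changes are much smaller than $w^3$. So during the deformation no corner is hit and no reflection crosses an integer time, and the sequence of sides does remain unchanged.

At all integer times of a regular block, the record thus determines the state to an accuracy that tends to zero as $n\to\infty$. The boundaries of $\mathcal A$ have measure zero. Hence the record predicts the element of $\mathcal A$ at each integer time with an error probability at most some $\pi_n$, where $\pi_n\to0$. By Fano's inequality, for large $n$ the entropy per unit time with respect to $\mathcal A$ is at most
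\[
C\,\frac{\log(1/w)}{\Theta}+\pi_n\log|\mathcal A|-\pi_n\log\pi_n-(1-\pi_n)\log(1-\pi_n).
\]
The first term equals $C/n!$, so the bound tends to zero. In the periodic case the table is known, and the same argument applies with record (1) alone. This proves (c) and completes the proof of the theorem.

\section{Discussion}

\begin{enumerate}
\item A single particle among fixed flat scatterers can satisfy the multiple time definition of diffusion of Ref.~\cite{DC2}, and the stronger Eq.~(\ref{e:wip}), with zero KS entropy and zero Lyapunov exponents. No low density limit is taken, and the large squares may cover half of the plane, as they do in Ref.~\cite{DC2}. In the periodic case, once the table is chosen, the only randomness lies in the three coordinates of the initial condition.

\item The proof also estimates the diffusion tensor. In the random case Eq.~(\ref{e:D}) holds for all $n\ge n_0$. So $D$ agrees with the tensor of the linear Boltzmann process $Y_{n_0}$ up to a relative error $O(w_{n_0}^{c_0/2})$. If there are no large squares, the velocity correlation of $Y_{n_0}$ decays at rate $4\sigma_{n_0}/3$, and $D$ is the scalar
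\[
D=\frac{3}{8\sigma_{n_0}}\Big(1+O\big(w_{n_0}^{c_0/2}\big)\Big).
\]

\item In the random case with $n_0$ large, Eq.~(\ref{e:unif}) shows that each correlation function $\Phi$ of the billiard is close to that of the stochastic process $Y_{n_0}$ on all time scales at once. Measuring it to a fixed accuracy for a longer time does not help to separate the two. This supports the objection of Ref.~\cite{DCvB} to inferring microscopic chaos from a diffusive record.

\item Each generation imitates noise only for a limited time, after which the particle returns to its squares. By then the next generation is supplying weaker noise. Liouville's theorem and time reversal, through Eq.~(\ref{e:split}), keep the returns from changing the diffusion tensor appreciably. Constructions with widely separated scales have precedents in Burton and Denker's central limit theorem~\cite{BD} and in the iterated homogenization of Armstrong and Vicol~\cite{AV}. The step specific to the present problem is Lemma~\ref{l:key}.

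\item The theorem does not decide whether the tables simulated in Ref.~\cite{DC2}, with squares of a single size, are diffusive. Our small squares have little total perimeter, but they are infinite in number and dense in the free region. The proof needs the time between collisions with generation $n+1$ to be much shorter than the time for which Lemma~\ref{l:couple} controls generation $n$. This forces the number of squares per unit area to diverge. A proof for finitely many squares per unit area would need control of recollisions well beyond that lemma.
\end{enumerate}

\end{document}
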